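\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cov}{\mathsf{cov}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\rad}{\mathsf{rad}}

\title{Robust $k$-Supplier with Two Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the two-metric robust $k$-supplier problem, one set of $k$ facilities must serve a prescribed number of clients under each of two unrelated metrics. We give a randomized polynomial-time $3$-approximation that meets both quotas exactly. The factor is optimal, and with three metrics no finite factor is possible. As a consequence we obtain a pure $3$-approximation for two-step dynamic $k$-supplier with outliers, where the previous algorithm misses an $\varepsilon$ fraction of each quota. The main tool is an oblivious form of the round-or-cut method. Using the perceptron algorithm, we compute $n^3$ clusterings of the clients such that every solution is represented without loss by one of them.
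\end{abstract}

\section{Introduction}

In the robust $k$-supplier problem we open $k$ facilities so that at least $m$ clients are close to an open facility. The remaining clients are outliers. The problem has a $3$-approximation~\cite{CKMN01}, and no better factor is possible even without outliers, unless $\mathrm{P}=\mathrm{NP}$~\cite{HS86}.

Often the same facilities have to work in two situations, such as summer and winter travel times. Chakrabarty, Conroy and Sarkar~\cite{CCS25} model this by giving each situation its own metric. Without outliers, they obtain a $3$-approximation for two metrics and show that three metrics admit no finite factor. Deng, Li and Rabani~\cite{DLR22} study a dynamic version, in which the clients change between time steps and each facility may move a bounded distance. For two steps with outliers, they achieve three times the optimal radius but serve only a $1-\varepsilon$ fraction of the required clients in each step.

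We determine the approximability of both problems when the outlier bounds must be respected. In the \emph{two-metric robust $k$-supplier} problem, each metric has its own clients and its own quota. The objective is any monotone homogeneous function of the two radii, such as their sum or maximum.

\begin{theorem}\label{thm:main}
There is a randomized polynomial-time $3$-approximation for two-metric robust $k$-supplier. It opens at most $k$ facilities and meets both quotas.
\end{theorem}

\begin{corollary}\label{cor:dynamic}
There is a randomized polynomial-time $3$-approximation for two-step dynamic $k$-supplier with outliers. It violates neither the outlier bounds nor the movement bound.
\end{corollary}

By~\cite{HS86}, neither factor can be improved unless $\mathrm{NP}\subseteq\mathrm{BPP}$. The algorithm also handles several groups of clients per metric, each with its own quota.

\begin{theorem}\label{thm:colors}
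With $\gamma$ groups in each of the two metrics, there is a randomized $(2^{\gamma+1}-1)$-approximation that meets all $2\gamma$ quotas and runs in time $n^{O(\gamma)}$.
\end{theorem}

Corollary~\ref{cor:dynamic} needs a comment, because \cite{DLR22} also state that a pure approximation for the two-step problem is NP-hard. Unless $\mathrm{NP}=\mathrm{RP}$, that statement cannot hold when the clients are listed individually, which is our input model. It does hold when clients carry multiplicities written in binary, as we show in Proposition~\ref{prop:binary}. We have not checked their reduction, so we do not claim that this accounts for the discrepancy.

\medskip\noindent\textbf{\emph{Our Approach.}}
The usual route to a $3$-approximation with outliers groups the clients around representatives with disjoint balls. A solution is then credited with a whole cluster whenever it opens a facility in the representative's ball. The difficulty is that a good solution may cover many clients and few representatives. With one metric, the round-or-cut method resolves this: a clustering that is bad for every solution yields a cutting plane. With two metrics, every solution may be rejected by one of the two clusterings although no cutting plane exists.

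We therefore ask for more from each metric. We construct a short list of clusterings such that \emph{every} solution receives full credit from some member of the list. To do so, we use the cuts as perceptron updates. These updates never look at the constraints on the facilities or at the other metric, so the two lists can be built separately. We then try every pair of clusterings. For a fixed pair, what remains is an exact matching problem with small weights.

\medskip\noindent\textbf{\emph{Related Work.}}
Center problems with two distance functions go back to Bhatia et al.~\cite{BGKS98}. The clustering routine we use is due to Hochbaum and Shmoys~\cite{HS86}. Running it in order of fractional coverage comes from~\cite{CGK20,HPST19}. Chakrabarty and Negahbani~\cite{CN19} combined that order with round-or-cut to reduce robust center problems in one metric to a problem on disjoint sets of facilities. Our update vector is their cut, and our reduction extends theirs to several metrics. The view of facilities as edges between two families of clusters appears in~\cite{DLR22,CCS25}.

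Several quotas in one metric give the colorful $k$-center problem~\cite{BIPV19,AAKZ22,JSS22}. Chen et al.~\cite{CLLW16} and Anegg, Vargas Koch and Zenklusen~\cite{AVZ22} build a \emph{single} clustering that works for all solutions, at the price of a larger radius. They obtain factor $7$ for robust matroid center and factor $O(2^\gamma)$ for colorful problems with linear matroid constraints, respectively. We expect that their clusterings would also give a larger constant for our problem. The advantage of a list is that it loses nothing. Handling the groups one at a time, and finishing with an exact-weight algorithm, follows~\cite{AVZ22}.

\section{The Approach in Detail}

Metrics may place distinct points at distance zero. Let $F$ be the set of facilities. For a metric $d$, a radius $r\ge0$, a set of clients $C$ and $S\subseteq F$, write
\[
B(j)=\{f\in F: d(j,f)\le r\},\qquad
\cov(S,C,r)=|\{j\in C: d(j,S)\le r\}|.
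\]

\begin{definition}[The problem]
The input consists of $F$, an integer $1\le k\le |F|$, and the following for each $t\in\{1,2\}$: a client set $C_t$, a metric $d_t$ on $F\cup C_t$, nonempty groups $C_t^1,\dots,C_t^\gamma\subseteq C_t$, and integer quotas $0\le m_t^a\le|C_t^a|$. Let $\rad_t(S)$ be the least $r\ge0$ such that, in the metric $d_t$,
\[
\cov(S,C_t^a,r)\ge m_t^a\qquad\text{for all }a\in[\gamma].
\]
The goal is to minimize $\Psi(\rad_1(S),\rad_2(S))$ over sets $S\subseteq F$ with $|S|\le k$. Here $\Psi\ge 0$ is efficiently computable, is nondecreasing in each argument, and satisfies $\Psi(\lambda z)=\lambda\Psi(z)$ for $\lambda>0$.
\end{definition}

Two-metric robust $k$-supplier is the case $\gamma=1$. We put $n=|F|+|C_1|+|C_2|$. The next definition concerns a single metric $d$ with groups $C^1,\dots,C^\gamma$.

\begin{definition}[Packing]
A \emph{packing} $\cP$ is a family of pairwise disjoint nonempty subsets of $F$, called \emph{parts}. Each part $P$ is \emph{credited} with a set $K_a(P)\subseteq C^a$ for every $a$, and for fixed $a$ these sets are pairwise disjoint. The packing has \emph{reach} $R$ if $d(j,f)\le R$ whenever $j\in K_a(P)$ and $f\in P$. For $S\subseteq F$, let
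\[
\val_a(S,\cP)=\sum_{P\in\cP:\;P\cap S\ne\emptyset}|K_a(P)|.
\]
\end{definition}

\begin{fact}\label{fact:sound}
If $\cP$ has reach $R$, then $\cov(S,C^a,R)\ge\val_a(S,\cP)$ for all $S$ and $a$.
\end{fact}

Indeed, the clients counted by $\val_a(S,\cP)$ are distinct, and each is within distance $R$ of $S$.

\subsection{Round-or-Cut and Where It Fails}

Consider the following routine, which takes a nonempty client set $C$, a scale $\Delta\ge0$ and an arbitrary vector $x\in\mathbb{R}^C$.

\begin{quote}
$\mathsf{HS}(C,\Delta,x)$: While some client is unassigned, take an unassigned client $h$ with the largest $x_h$ and add it to the set $H$ of \emph{heads}. Set $\pi(j)=h$ for every unassigned client $j$ with $d(j,h)\le\Delta$, including $h$ itself. Return $(H,\pi)$.
\end{quote}

We call the output a \emph{$\Delta$-clustering}, and we write $w_j=|\pi^{-1}(j)|$. Thus $w_j=0$ unless $j$ is a head.

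\begin{fact}\label{fact:hs}
(a) Distinct heads are at distance more than $\Delta$. (b) Every client has $d(j,\pi(j))\le\Delta$. (c) Every client has $x_{\pi(j)}\ge x_j$.
\end{fact}

For $\Delta=2r$, the nonempty balls $B(h)$ of the heads form a packing of reach $3r$. The algorithm of~\cite{CN19} takes $x$ to be a candidate point in the convex hull of the coverage vectors of feasible solutions. If no solution has value $m$ in the packing, then the inequality $\langle w,\chi\rangle\le m-1$ holds for all these vectors $\chi$. The candidate violates it, because $\langle w,x\rangle\ge\sum_j x_j\ge m$.

This argument breaks with two metrics. Put facilities $f,g$ at positions $-1,3$ on a line and clients $u,v$ at positions $0,2$. Use this picture for both metrics, with $k=r=1$ and both quotas equal to $1$. Both $\{f\}$ and $\{g\}$ are feasible, so the all-$\tfrac12$ vector lies in the convex hull and cannot be cut off. Yet $\mathsf{HS}$ may choose the head $u$ in the first metric and $v$ in the second. Then the first packing requires $f$ and the second requires $g$.

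\subsection{Our Idea}

In the example, each packing is good for some solution, but not for the same one. The following theorem lets us fix the solution first.

\begin{theorem}\label{thm:list}
Given one metric, groups $C^1,\dots,C^\gamma$ and a radius $r\ge0$, one can compute deterministically in time $n^{O(\gamma)}$ a list $\cL$ of at most $n^{3\gamma}$ packings of reach $(2^{\gamma+1}-1)r$ with the following property. For every $S\subseteq F$ there is a $\cP\in\cL$ such that
\[
\val_a(S,\cP)\ge\cov(S,C^a,r)\qquad\text{for all }a\in[\gamma].
\]
\end{theorem}

It remains to satisfy two given packings at once.

\begin{lemma}\label{lem:two}
Let $\cP_1,\cP_2$ be packings for the two metrics, and let $0<\delta\le\frac12$. A randomized algorithm running in time $n^{O(\gamma)}\log(1/\delta)$ either reports failure or returns a set $S$ with
\begin{equation}\label{eq:goal}
|S|\le k,\qquad \val_a(S,\cP_t)\ge m_t^a\quad\text{for all }t\in\{1,2\},\ a\in[\gamma].
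\end{equation}
If such a set exists, the algorithm fails with probability at most $\delta$.
\end{lemma}

\subsection{Discussion}

Theorem~\ref{thm:list} does not mention $k$. It therefore gives a reduction for any constant number of metrics and any constraint on the open facilities. Whenever the analogue of~\eqref{eq:goal} can be solved in polynomial time, the case $\gamma=1$ has a $3$-approximation. With three metrics that analogue contains three-dimensional matching, in agreement with the hardness result of~\cite{CCS25}.

Randomness enters only through bipartite exact matching. A deterministic polynomial-time algorithm for that problem, such as the one announced by Du~\cite{Du26}, makes all our algorithms deterministic. None of our proofs relies on it. We do not claim that the factor in Theorem~\ref{thm:colors} is optimal for $\gamma\ge2$.

\section{Constructing the List of Packings}

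This section proves Theorem~\ref{thm:list}. The key statement involves only clients.

\begin{lemma}\label{lem:perceptron}
Given a set $C$ of $q\ge1$ clients and $\Delta\ge0$, one can compute $q^3$ $\Delta$-clusterings in polynomial time such that, for every $A\subseteq C$, one of them satisfies
\[
\sum_{h\in H\cap A}w_h\ \ge\ |A|.
\]
\end{lemma}

We first derive the theorem from the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Let $D_a=(2^{a+1}-2)r$, so that $D_0=0$ and $D_{a+1}=2D_a+2r$. By induction on $a$, we build a list $\cL_a$ of at most $n^{3a}$ packings that credit only the first $a$ groups and satisfy the following.
\begin{enumerate}
\item[(i)] Every part has diameter at most $D_a$.
\item[(ii)] Every packing has reach $D_a+r$.
\item[(iii)] For every $S\subseteq F$, some $\cP\in\cL_a$ has $\val_b(S,\cP)\ge\cov(S,C^b,r)$ for all $b\le a$.
\end{enumerate}
The list $\cL_0$ contains only the empty packing. Since $D_\gamma+r=(2^{\gamma+1}-1)r$, the list $\cL_\gamma$ proves the theorem.

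Given $\cL_a$, put $D=D_a$ and $\Delta=D+2r$, and apply Lemma~\ref{lem:perceptron} to $C^{a+1}$ and $\Delta$. Each $\cP\in\cL_a$ and each of the resulting clusterings $(H,\pi)$ give one packing $\cP'$ of $\cL_{a+1}$, as follows. For every head $h$ with $B(h)\neq\emptyset$, form the part
\[
Q_h=B(h)\ \cup\bigcup_{P\in\cP:\;P\cap B(h)\ne\emptyset}P.
\]
We say that $Q_h$ \emph{absorbs} the parts $P$ in this union. It inherits all their credited clients, and we set $K_{a+1}(Q_h)=\pi^{-1}(h)$. Parts of $\cP$ that are not absorbed remain in $\cP'$ with their old credits. There are at most $n^{3a}\cdot n^3$ such packings.

\emph{The parts are disjoint.} Distinct heads are more than $D+2r$ apart by Fact~\ref{fact:hs}(a). Hence their balls are disjoint. Moreover, no part of $\cP$ meets two of these balls, since it has diameter at most $D$. So every old part is either absorbed exactly once or disjoint from all the balls. It follows that the parts of $\cP'$ are disjoint, and that no client is credited twice in the same group.

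\emph{Property (i).} Every $f\in Q_h$ has $d(h,f)\le D+r$. Thus $Q_h$ has diameter at most $2D+2r=D_{a+1}$.

\emph{Property (ii).} Let $f\in Q_h$. If $j\in\pi^{-1}(h)$, then Fact~\ref{fact:hs}(b) gives
\[
d(j,f)\le\Delta+(D+r)=2D+3r.
\]
If $j$ was credited to an absorbed part $P$, choose $g\in P\cap B(h)$. Then
\[
d(j,f)\le d(j,g)+d(g,h)+d(h,f)\le(D+r)+r+(D+r)=2D+3r.
\]
Both bounds equal $D_{a+1}+r$. The unabsorbed parts satisfy (i) and (ii) by induction.

\emph{Property (iii).} Fix $S$, and choose $\cP\in\cL_a$ by the induction hypothesis. Let
\[
A=\{j\in C^{a+1}: B(j)\cap S\ne\emptyset\},
\]
and choose the clustering that Lemma~\ref{lem:perceptron} provides for $A$. Every part of $\cP$ lies in a part of $\cP'$ that inherits its credits, so $\val_b(S,\cP')\ge\val_b(S,\cP)$ for $b\le a$. For every head $h\in A$, the set $S$ meets $B(h)\subseteq Q_h$. Therefore
\[
\val_{a+1}(S,\cP')\ge\sum_{h\in H\cap A}w_h\ge|A|=\cov(S,C^{a+1},r).\qedhere
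\]
\end{proof}

The proof of the lemma is Novikoff's mistake bound for the perceptron~\cite{Nov62}, with the indicator vector of $A$ as the unknown separator.

\begin{proof}[Proof of Lemma~\ref{lem:perceptron}]
Let $N=q^3$ and $x^0=0\in\mathbb{Z}^C$. For $i=0,\dots,N-1$, run $\mathsf{HS}(C,\Delta,x^i)$ with ties broken arbitrarily. Let $(H^i,\pi^i)$ be its output and $w^i$ its vector of cluster sizes, and set
\[
z^i=\mathbf{1}-w^i,\qquad x^{i+1}=x^i+z^i.
\]
The $N$ clusterings are the output. They do not depend on $A$, and all numbers involved are integers of absolute value at most $q^4$.

By Fact~\ref{fact:hs}(c),
\[
\langle z^i,x^i\rangle=\sum_{j\in C}\bigl(x^i_j-x^i_{\pi^i(j)}\bigr)\le0.
\]
A cluster of size $s$ contributes $(s-1)^2$ to $\|z^i\|^2$ through its head and $s-1$ through its other members. Hence
\[
\|z^i\|^2=\sum_{h\in H^i}w^i_h(w^i_h-1)\le q(q-1).
\]
Consequently $\|x^{i+1}\|^2\le\|x^i\|^2+q(q-1)$, and so $\|x^N\|^2\le Nq(q-1)$.

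Suppose that all $N$ clusterings fail for some $A$. As the quantities are integers,
\[
\langle z^i,\mathbf{1}_A\rangle=|A|-\sum_{h\in H^i\cap A}w_h^i\ge1\qquad\text{for every }i.
\]
Summing over $i$ and applying Cauchy--Schwarz gives
\[
N^2\le\langle x^N,\mathbf{1}_A\rangle^2\le Nq(q-1)\cdot q.
\]
Thus $N\le q^2(q-1)<q^3$, a contradiction.
\end{proof}

\section{Satisfying Two Packings}

We prove Lemma~\ref{lem:two} using the following result.

\begin{theorem}[Mulmuley, Vazirani and Vazirani~\cite{MVV87}]\label{thm:mvv}
Given a graph with some edges colored red and an integer $\ell$, a randomized polynomial-time algorithm finds a perfect matching with exactly $\ell$ red edges with probability at least $\frac12$, if one exists.
\end{theorem}

For $t\in\{1,2\}$, let $V_t$ contain one node for each part of $\cP_t$, together with $k$ \emph{blank} nodes. A part node stands for its part $P$ and has the weight vector $(|K_a(P)|)_{a\in[\gamma]}$. A blank node stands for the whole set $F$ and has weight zero. Let $G$ be the bipartite graph on $V_1\cup V_2$ in which two nodes are adjacent when their sets intersect.

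Call a matching of $G$ \emph{good} if it has exactly $k$ edges and, for each $t$, its nodes in $V_t$ have total weight at least $(m_t^a)_{a\in[\gamma]}$ in every coordinate.

\begin{proposition}\label{prop:matching}
A set satisfying~\eqref{eq:goal} exists if and only if $G$ has a good matching. Given a good matching, such a set can be found in polynomial time.
\end{proposition}

\begin{proof}
Given a good matching, open one facility in the intersection of the two sets of each edge. This opens at most $k$ facilities and meets every matched part, so~\eqref{eq:goal} holds.

Conversely, let $S$ satisfy~\eqref{eq:goal}. Adding facilities cannot decrease any value, so assume that $S=\{f_1,\dots,f_k\}$. For each $i$ and $t$, choose a node $v_{t,i}\in V_t$ as follows. If $f_i$ lies in a part of $\cP_t$ that contains none of $f_1,\dots,f_{i-1}$, take that part. Otherwise take the $i$th blank node. The sets of $v_{1,i}$ and $v_{2,i}$ both contain $f_i$, so these nodes are adjacent, and the $k$ resulting edges form a matching. Since the parts of a packing are disjoint, every part that meets $S$ is chosen at the first index $i$ for which it contains $f_i$. Hence the matching is good.
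\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
Give the edge $uv$ of $G$ the integer weight whose $2\gamma$ digits in base $n+1$ are the coordinates of the weight vectors of $u$ and $v$. Each coordinate sums to at most $n$ over all nodes of one side. No carries occur when we add the weights of a matching, so its total weight records its $2\gamma$ coordinate sums. Thus a matching with $k$ edges is good exactly when its weight lies in an explicit set $W$ of at most $(n+1)^{2\gamma}$ integers.

Add $|V_1|-k$ new nodes adjacent to all of $V_1$, and $|V_2|-k$ new nodes adjacent to all of $V_2$, using edges of weight zero. Every perfect matching of the enlarged graph contains exactly $k$ edges of $G$. Conversely, every $k$-edge matching of $G$ extends to a perfect matching of the same weight.

Next, replace each edge of weight $p$ by a path with $2p+1$ edges, and color $p$ of its $p+1$ odd-numbered edges red. A perfect matching uses either exactly the odd-numbered edges of this path, which corresponds to using the original edge, or exactly the even-numbered ones. So the number of red edges equals the original weight. The new graph is bipartite and has size $n^{O(\gamma)}$.

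Run the algorithm of Theorem~\ref{thm:mvv} $\lceil\log_2(1/\delta)\rceil$ times for each $\ell\in W$, and verify every output. If a good matching exists, we find one with probability at least $1-\delta$. Proposition~\ref{prop:matching} turns it into the required set.
\end{proof}

\section{The Main Algorithm: Proof of Theorem~\ref{thm:main}}

We prove Theorem~\ref{thm:colors}, whose case $\gamma=1$ is Theorem~\ref{thm:main}. Put $\rho=2^{\gamma+1}-1$. Let $R_t$ consist of $0$ and all client--facility distances in $d_t$. The algorithm is as follows.
\begin{enumerate}
\item For each $t\in\{1,2\}$ and $r\in R_t$, compute the list $\cL_t(r)$ of Theorem~\ref{thm:list}.
\item For each $(r_1,r_2)\in R_1\times R_2$ and each $(\cP_1,\cP_2)\in\cL_1(r_1)\times\cL_2(r_2)$, run the algorithm of Lemma~\ref{lem:two} with $\delta=2^{-n}$.
\item Among the sets returned, output one with the smallest objective value. If none is returned, output any $k$ facilities.
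\end{enumerate}
Step 2 makes $n^{O(\gamma)}$ calls, so the total running time is $n^{O(\gamma)}$.

Let $S^*$ be an optimal solution and let $r_t=\rad_t(S^*)\in R_t$. Apply Theorem~\ref{thm:list} to the same set $S^*$ in each metric. This gives packings $\cP_t\in\cL_t(r_t)$ with
\[
\val_a(S^*,\cP_t)\ge\cov(S^*,C_t^a,r_t)\ge m_t^a\qquad\text{for all }t\text{ and }a.
\]
So $S^*$ satisfies~\eqref{eq:goal} for this pair. With probability at least $1-2^{-n}$, the corresponding call returns a set $S$ that also satisfies~\eqref{eq:goal}. The packing $\cP_t$ has reach $\rho r_t$, so Fact~\ref{fact:sound} gives $\rad_t(S)\le\rho r_t$ for both $t$. Therefore
\[
\Psi(\rad_1(S),\rad_2(S))\le\Psi(\rho r_1,\rho r_2)=\rho\,\Psi(r_1,r_2).
\]
The output is at least as good as $S$. This proves Theorems~\ref{thm:main} and~\ref{thm:colors}. \qed

\medskip
We turn to the dynamic problem of~\cite{DLR22}. Its input is a metric space $(X,d)$, a number $k$, a movement bound $\beta\ge0$, and for $t\in\{1,2\}$ clients $C_t\subseteq X$, locations $F_t\subseteq X$ and a quota $m_t$. A solution consists of multisets $A_t$ of $k$ locations from $F_t$, such that $A_1$ and $A_2$ have a perfect matching with every matched pair at distance at most $\beta$. Its cost is the least $r$ such that, for both $t$, at least $m_t$ clients of $C_t$ are within distance $r$ of $A_t$.

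\begin{proof}[Proof of Corollary~\ref{cor:dynamic}]
Let $F=\{(u_1,u_2)\in F_1\times F_2: d(u_1,u_2)\le\beta\}$. If $F$ is empty, the instance is infeasible. Otherwise define $d_t$ on $F\cup C_t$ by placing the facility $(u_1,u_2)$ at the point $u_t$ and using $d$. Take $\Psi=\max$ and the budget $\min\{k,|F|\}$.

The matched pairs of a dynamic solution form a set of at most $k$ facilities with the same cost. Conversely, a nonempty set of at most $k$ facilities becomes a dynamic solution of the same cost once we repeat one pair until there are $k$. Theorem~\ref{thm:main} now applies.
\end{proof}

Finally, we show that the clients have to be given explicitly.

\begin{proposition}\label{prop:binary}
If clients may carry multiplicities written in binary, then neither problem has a polynomial-time approximation with any finite factor, unless $\mathrm{P}=\mathrm{NP}$.
\end{proposition}

\begin{proof}
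Given positive integers $s_1,\dots,s_{2k}$ with sum $2\sigma$, it is NP-complete to decide whether $k$ of them sum to $\sigma$~\cite{GJ79}. Let $M>\max_i s_i$. Take $2k$ facilities at mutual distance $1$. At facility $i$, place $s_i$ clients of $C_1$ and $M-s_i$ clients of $C_2$. Set $m_1=\sigma$ and $m_2=kM-\sigma$. Use the same metric twice with $\Psi=\max$, or take $\beta=0$ in the dynamic problem.

A set $I$ of at most $k$ facilities has cost zero exactly when
\[
\sum_{i\in I}s_i\ge\sigma\qquad\text{and}\qquad |I|M-\sum_{i\in I}s_i\ge kM-\sigma.
\]
Adding the inequalities forces $|I|=k$, and then they say that $\sum_{i\in I}s_i=\sigma$. An approximation with a finite factor would detect whether the optimum is zero.
\end{proof}

\end{document}
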